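\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\def\S{\mathfrak{S}}
\def\A{\mathcal{A}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\q{\mathbf{q}}
\def\g{\mathbf{g}}
\def\s{\mathbf{s}}
\def\mna{\mathsf{mna}}
\def\mnd{\mathsf{mnd}}
\def\st{\mathsf{st}}
\def\DES{\operatorname{DES}}
\def\CT{\operatorname{CT}}
\def\hU{\widehat{U}}
\def\hL{\widehat{L}}

\begin{document}
\title[Local statistics on restricted permutations]{Local statistics on restricted permutations: algebraicity, D-finiteness and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Liu and Yan answered a question of Kitaev and Zhang by showing that non-overlapping ascents on $321$-avoiding permutations have an algebraic generating function. We study how far this phenomenon extends. When a pattern of length three is avoided, all statistics that a finite automaton can read from the consecutive patterns of a permutation and of its inverse have an algebraic joint generating function, and their equidistributions are decidable. When a monotone pattern of length $k$ is avoided, the statistics read from descents remain D-finite, which solves the Kitaev--Zhang problem for every $k$. However, the joint distribution of consecutive patterns is not D-finite for any $k\geq4$. Finally, for $1234$, for $1324$ and for every pattern of length at least ten, it is undecidable whether a generating function of the first kind is zero.
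\end{abstract}

\maketitle

\section{Introduction}
Write $\S_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$. The {\em pattern} of a sequence of distinct numbers is the permutation whose entries are in the same relative order. We denote by $\S_n(\sigma)$ the set of $\pi\in\S_n$ in which no subsequence has pattern $\sigma$, and we put $\delta_k=k\cdots21$. The sets $\S_n(\sigma)$ with $\sigma\in\S_3$ are counted by the Catalan numbers, so their generating function is algebraic. Gessel~\cite{Ges} proved that the generating function of $|\S_n(\delta_k)|$ is D-finite for every $k$. Here and below, a series in $t$ is {\em D-finite} if it satisfies a nontrivial linear differential equation in $t$ whose coefficients are polynomials in $t$ and in any other variables present. This paper asks which statistics can be added to these two enumerations without losing algebraicity or D-finiteness.

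A {\em window} of $\pi$ is a factor $\pi_{i+1}\cdots\pi_{i+m}$. Let $\tau(\pi)$ be the number of windows with pattern $\tau$, that is, the number of occurrences of the {\em consecutive pattern} $\tau$. Kitaev~\cite{Kit} introduced the maximum number of pairwise disjoint occurrences of $\tau$. For $\tau=12$ and $\tau=21$ this number is denoted by $\mna(\pi)$ and $\mnd(\pi)$.

Distributions of such statistics on restricted permutations have mostly been found one at a time. Barnabei, Bonetti and Silimbani treated descents on $\S_n(123)$~\cite{BBS1} and consecutive patterns of length three on $\S_n(312)$~\cite{BBS2}. Pan, Qiu and Remmel~\cite{PQR} treated several families of consecutive patterns on $\S_n(132)$ and $\S_n(123)$. Kitaev and Zhang~\cite{KZ} studied $\mna$ and $\mnd$ on $\S_n(231)$ and asked for the distribution of $\mna$ on $\S_n(321)$. Lin, Liu and Yan~\cite{LLY} answered with an algebraic equation of degree four. They also showed that the joint distribution of $\mnd(\pi)$ and $\mna(\pi^{-1})$ on $\S_n(231)$ is given by the Catalan--Schett polynomials. These results lead to a general question.

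\begin{problem}\label{PB:main}
For which $\sigma$ do the statistics built from the consecutive patterns of $\pi$ and $\pi^{-1}$ have algebraic, or D-finite, generating functions over $\S_n(\sigma)$?
\end{problem}

We first make the class of statistics precise. Let $\q$ be a finite list of variables.

\begin{definition}
A function $f$ from permutations to $\Q[\q]$ is a {\em local weight of order $m$} if there are a row vector $\lambda$, square matrices $\mu(\tau)$ for $\tau\in\S_m$, and a column vector $\gamma$, all over $\Q[\q]$, such that
$$
f(\pi)=\lambda\,\mu(\tau_1)\mu(\tau_2)\cdots\mu(\tau_{n-m+1})\,\gamma
$$
for all $n\geq m$ and $\pi\in\S_n$, where $\tau_i$ is the pattern of $\pi_i\cdots\pi_{i+m-1}$. The values for $n<m$ are arbitrary. A {\em run weight} is a local weight of order $2$. A statistic $\st$ is {\em local} if $q^{\st}$ is a local weight.
\end{definition}

Thus a local weight is computed by a weighted finite automaton that reads the windows from left to right. The order can be raised by adding states. Products of local weights are local (take tensor products), and so are their compositions with reversal and complementation. The statistic $\tau(\pi)$ is local. So is the maximum number of disjoint occurrences of $\tau$, because the greedy choice from the left is optimal. The weights $q^{\mna}$ and $q^{\mnd}$ are run weights, as are those recording the numbers of odd and even runs in~\cite{LLY}. For local weights $f$ and $g$, put
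$$
F_\sigma(f,g;t)=\sum_{n\geq0}t^n\sum_{\pi\in\S_n(\sigma)}f(\pi)\,g(\pi^{-1}).
$$

For patterns of length three, Problem~\ref{PB:main} always has a positive answer.

\begin{theorem}\label{thm:alg}
For every $\sigma\in\S_3$ and all local weights $f,g$, the series $F_\sigma(f,g;t)$ is algebraic over $\Q(t,\q)$. There is an algorithm that decides whether two such series are equal.
\end{theorem}

In particular, the maximum number of disjoint occurrences of any consecutive pattern has an algebraic generating function over $\S_n(\sigma)$ for each $\sigma\in\S_3$. Moreover, every equidistribution of local statistics on these classes can be proved or refuted mechanically.

Next we turn to monotone patterns. A run weight $f$ depends only on the length and the descent set. It can therefore be evaluated on a word $w$, using $\DES(w)=\{i:w_i>w_{i+1}\}$. Let
$$
\Phi_f(t;z)=\sum_{n\geq0}t^n\sum_{w\in[k]^n}f(w)\,z_{w_1}\cdots z_{w_n},
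$$
and let $\CT$ denote the constant term in $z_1,\ldots,z_k$.

\begin{theorem}\label{thm:run}
For all $k\geq1$ and all run weights $f,g$, the series $F_{\delta_{k+1}}(f,g;t)$ is D-finite, and
\begin{equation}\label{eq:ct}
F_{\delta_{k+1}}(f,g;t^2)=\frac1{k!}\CT\ \Phi_f(t;z)\,\Phi_g(t;z^{-1})\prod_{i\neq j}\Big(1-\frac{z_i}{z_j}\Big).
\end{equation}
With $e=z_1+\cdots+z_k$, we have $\Phi_1=(1-te)^{-1}$ and
\begin{equation}\label{eq:mna}
\begin{aligned}
\Phi_{q^{\mna}}&=\Big(q(1-te)+(1-q)\prod_{i}(1+tz_i)^{-1}\Big)^{-1},\\
\Phi_{q^{\mnd}}&=\Big(q(1-te)+(1-q)\prod_{i}(1-tz_i)\Big)^{-1}.
\end{aligned}
\end{equation}
\end{theorem}

This solves the problem of Kitaev and Zhang for every monotone pattern. Theorems~\ref{thm:alg} and~\ref{thm:run} suggest that all consecutive patterns should have a D-finite distribution over $\S_n(\delta_k)$. Our main result is that this is false as soon as $k\geq4$. No automaton and no inverse is needed. Set
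$$
J_{k,m}=\sum_{n\geq0}t^n\sum_{\pi\in\S_n(\delta_k)}\ \prod_{1\leq|\tau|\leq m}q_\tau^{\tau(\pi)}.
$$

\begin{theorem}\label{thm:nonD}
If $k\geq4$ and $m\geq5k$, then $J_{k,m}$ is not D-finite. Hence the joint distribution of consecutive patterns over permutations avoiding a monotone pattern of length $k$ is D-finite for all $m$ if and only if $k\leq3$.
\end{theorem}

When the inverse is also allowed, both parts of Theorem~\ref{thm:alg} fail for almost every $\sigma$.

\begin{theorem}\label{thm:und}
Suppose that $\sigma$ contains one of $1234$, $4321$, $1324$, $4231$. By the Erd\H{o}s--Szekeres theorem, this holds whenever $\sigma$ has length at least $10$.
\begin{itemize}
\item[(i)] There are local weights $f,g$ with values in $\{0,1\}$ such that
$$
F_\sigma(f,g;t)=\sum_{j\geq1}t^{12\cdot2^j+8j-12}.
$$
This series is not D-finite.
\item[(ii)] No algorithm decides, given local weights $f,g$ with values in $\{0,1\}$, whether $F_\sigma(f,g;t)=0$.
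\end{itemize}
\end{theorem}

So Problem~\ref{PB:main} is settled for all monotone patterns and for all but finitely many other patterns. The remaining ones are left open; see Problem~\ref{PB:open}.

The two positive theorems use established methods. The case $\sigma=231$ of Theorem~\ref{thm:alg} follows the finite-type approach of Brignall, Huczynska and Vatter~\cite{BHV}. Theorem~\ref{thm:run} refines the argument of Gessel~\cite{Ges}, in the constant term form of Rains~\cite{Rai}. The closest precedent for the two negative theorems is the work of Garrabrant and Pak~\cite{GP}. They obtained non-D-finiteness and undecidability for large finite sets of classical patterns, by simulating automata and cancelling unwanted permutations modulo $2$; see~\cite{Vat} for later developments. Here only one classical pattern is avoided, and it may have length four. Passing information along a decorated staircase goes back to Jel\'inek and Kyn\v{c}l~\cite{JK}. The cancellation in Section~\ref{sec:sign} leaves a variant of Haglund's bounce path~\cite{Hag}, and the criterion in Lemma~\ref{lem:ode}~(c) is of the kind used by Bousquet-M\'elou and Rechnitzer~\cite{BMR}.

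Section~\ref{sec:bj} contains the three combinatorial constructions that we need. The four theorems are proved in Section~\ref{sec:gf}.

\section{Bijections}\label{sec:bj}
We first show that the windows of a $321$-avoiding permutation can be read from a lattice path. We then construct two families of permutations, one for Theorem~\ref{thm:nonD} and one for Theorem~\ref{thm:und}. Throughout, $\chi(\mathsf S)$ is $1$ if the statement $\mathsf S$ holds and $0$ otherwise.

\subsection{From $321$-avoiding permutations to Motzkin paths}
We use a standard encoding by excedances; compare~\cite{LF,LLY}. For $\pi\in\S_n(321)$, put
$$
p_i=\chi(\pi_i>i),\qquad v_i=\chi(\pi^{-1}_i<i),\qquad h_i=\sum_{j\leq i}(p_j-v_j).
$$
A permutation avoids $321$ exactly when its excedances increase and its other entries increase. So $\pi$ sends the $a$-th index with $p=1$ to the $a$-th index with $v=1$, and the $b$-th index with $p=0$ to the $b$-th index with $v=0$. It follows that $\pi\mapsto((p_i,v_i))_{i\in[n]}$ is a bijection onto the sequences for which all $h_i\geq0$, $h_n=0$, and $(p_i,v_i)\neq(1,1)$ whenever $h_{i-1}=0$. These are Motzkin paths with two kinds of level steps, one of which is forbidden at height $0$.

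\begin{lemma}\label{lem:window}
The patterns of $\pi_{i+1}\cdots\pi_{i+m}$ and of $\pi^{-1}_{i+1}\cdots\pi^{-1}_{i+m}$ are determined by $\min(h_i,m)$ and the pairs $(p_j,v_j)$ with $i<j\leq i+m$.
\end{lemma}

\begin{proof}
Consider the positions in $(i,i+m]$. The $a$-th of them with $p=1$ is sent to the $(h_i+a)$-th index after $i$ with $v=1$. The $b$-th of them with $p=0$ is sent to a value at most $i$ if $b\leq h_i$. Otherwise it is sent to the $(b-h_i)$-th index after $i$ with $v=0$.

So the given data tell us, for each entry of the window, whether it is at most $i$, greater than $i+m$, or equal to $i+c$ for a specified $c\in[m]$. The entries at most $i$ are not excedances, so they increase. The entries greater than $i+m$ are excedances, so they increase too. This determines the first pattern.

For the second pattern, consider the values in $(i,i+m]$. The $b$-th with $v=0$ comes from the $(h_i+b)$-th index after $i$ with $p=0$. The $a$-th with $v=1$ comes from a position at most $i$ if $a\leq h_i$, and otherwise from the $(a-h_i)$-th index after $i$ with $p=1$. The same reasoning applies.
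\end{proof}

\subsection{A signed family of permutations}\label{sec:sign}
Fix $k\geq4$. Windows cannot compare two distant entries, but avoiding $\delta_k$ can impose an inequality between them. The difference of two such inequalities will fix the place of an entry exactly.

In this subsection a {\em run} is a maximal decreasing window. Define two triples, called {\em gadgets}, by
$$
\g^+=(2,\,k-1,\,3)\qquad\text{and}\qquad\g^-=(k-1,\,2,\,3).
$$
We consider permutations $\pi\in\S_n$ satisfying the following condition.
\begin{itemize}
\item[(C1)] For some $r\geq0$, the sequence of run lengths of $\pi$ is
$$
1,\,1,\ \g_0,\ 2^{s_1},\ \g_1,\ 2^{s_2},\ \g_2,\ \ldots,\ 2^{s_r},\ \g_r,\ 1,\,1,
$$
where $\g_0=\g^+$, each $\g_i\in\{\g^+,\g^-\}$, and $2^{s_i}$ stands for $s_i\geq2$ consecutive $2$'s.
\end{itemize}
The gadgets $\g_i$ are the only occurrences of $\g^\pm$ in this sequence, also when $k=4$. We call the $s_i$ runs of length $2$ between $\g_{i-1}$ and $\g_i$ the $i$-th {\em stretch}.

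Split every run of length at least $2$ into an {\em upper block} followed by a {\em lower block}. The upper block consists of the first two entries if the run is the last run of a gadget, and of the first entry otherwise. Let $\A$ be the set of permutations that satisfy (C1) and the following two conditions.
\begin{itemize}
\item[(C2)] The upper blocks increase from left to right, in the sense that each lies entirely below the next. So do the lower blocks. Also $\pi_1\pi_2=12$, $\pi_{n-1}=n-1$ and $\pi_n=n$.
\item[(C3)] The first entry of each gadget exceeds all lower entries in the first two runs of that gadget.
\end{itemize}
Let $\Pi$ be the set of patterns of length at most $5k$ that are not the pattern of any window of any member of $\A$.

\begin{lemma}\label{lem:local}
A permutation belongs to $\A$ if and only if it has exactly two windows with pattern $123$ and no window with pattern in $\Pi$.
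\end{lemma}

\begin{proof}
In a member of $\A$, the windows with pattern $123$ are the first and the last window of length three. So the conditions are necessary.

Conversely, let $\pi$ satisfy them. The set $\Pi$ contains $1234$, $\delta_k$, and all patterns of length five whose middle three entries increase. Hence the two occurrences of $123$ are at the two ends of $\pi$. The runs of length $1$ are therefore the first two and the last two, and all runs have length less than $k$.

Take five consecutive runs of $\pi$, together with one more entry on each side where there is one. This window has length at most $5k$, so its pattern occurs in a member of $\A$. The five runs correspond to complete runs of that member, because an end of the permutation is recognized by its double ascent. It is therefore enough to show that (C1)--(C3) can be checked on five consecutive runs at a time.

Condition (C1) says the following about the sequence of run lengths. It begins with $1,1,\g^+$. It ends with a gadget followed by $1,1$. Every length greater than $2$ lies in an occurrence of $\g^\pm$. Every occurrence of $\g^\pm$ is preceded by $1,1$ or by $2,2$. Each of these statements involves at most five consecutive runs.

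The splitting of a run into blocks is determined by that run and the two runs before it. For (C2) it suffices to compare the blocks of adjacent runs, to compare $\pi_2$ with the run after it, and to compare $\pi_{n-1}$ with the run before it. Condition (C3) involves three runs.
\end{proof}

Let $H_r(t)$ be the sum of $(-1)^{\#\{i:\g_i=\g^-\}}t^{|\pi|}$ over all $\pi\in\A$ that avoid $\delta_k$ and have exactly $r+1$ gadgets. We now cancel the signs.

A member of $\A$ is determined by $\s=(s_1,\ldots,s_r)$, by the signs of its gadgets, and by the word $V\in\{U,L\}^{n-4}$ recording which of the values $3,\ldots,n-2$ are upper and which are lower. Whatever its sign, the gadget $\g_i$ has four upper values $u_{i,1}<\cdots<u_{i,4}$ and $k$ lower values $l_{i,1}<\cdots<l_{i,k}$. These values depend only on $(\s,V)$. Omitting the index $i$, the runs of the gadget are
\begin{align*}
\g^+:&\quad(u_1\,l_1)\ (u_2\,l_{k-1}\cdots l_2)\ (u_4\,u_3\,l_k),\\
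\g^-:&\quad(u_1\,l_{k-2}\cdots l_1)\ (u_2\,l_{k-1})\ (u_4\,u_3\,l_k).
\end{align*}

Suppose that $V$ has the numbers of $U$'s and $L$'s prescribed by $\s$. Then $(\s,V)$ defines a member of $\A$ exactly when
\begin{itemize}
\item in each run of each stretch, the upper value exceeds the lower value, and
\item $u_{i,1}>l_{i,k-1}$ and $u_{i,3}>l_{i,k}$ for all $i$.
\end{itemize}
Indeed, the ascents between consecutive runs are then automatic. These conditions do not involve the signs. We call such a pair {\em admissible}. We call it {\em tight} if moreover
\begin{equation}\label{eq:tight}
l_{i,k-2}<u_{i-1,3}<l_{i,k-1}\qquad(1\leq i\leq r).
\end{equation}

\begin{lemma}\label{lem:cancel}
The coefficient of $t^n$ in $H_r(t)$ is the number of tight pairs $(\s,V)$ with $\s$ of length $r$ and $V$ of length $n-4$.
\end{lemma}

\begin{proof}
In a member of $\A$, each upper entry exceeds all lower entries to its left. So a decreasing subsequence consists of entries from at most one upper block, followed by entries from at most one lower block. Upper blocks have size at most $2$ and lower blocks have size at most $k-2$. An occurrence of $\delta_k$ must therefore consist of a block $u_{j,4}u_{j,3}$ followed by the lower block of size $k-2$ in a gadget $\g_i$ with $i>j$.

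Let $b_i$ be the largest entry of that lower block. Thus $b_i=l_{i,k-1}$ if $\g_i=\g^+$, and $b_i=l_{i,k-2}$ if $\g_i=\g^-$. The $b_i$ increase with $i$. Hence $\delta_k$ is avoided if and only if $u_{i-1,3}<b_i$ for $1\leq i\leq r$.

Fix an admissible pair and sum over the signs of $\g_1,\ldots,\g_r$. The result is
$$
\prod_{i=1}^r\Big(\chi(u_{i-1,3}<l_{i,k-1})-\chi(u_{i-1,3}<l_{i,k-2})\Big),
$$
which is $1$ if \eqref{eq:tight} holds and $0$ otherwise.
\end{proof}

\subsection{From orbits to permutations avoiding $4321$ and $4231$}\label{sec:orbit}
We now construct permutations that store a sequence of integers. The windows of $\pi$ will compute the next integer from the current one, and the windows of $\pi^{-1}$ will copy it.

A {\em marking} of $\pi$ colors each entry {\em upper} or {\em lower} and groups the entries into blocks. A block is either a single entry or a {\em double block}, made of two entries of the same color that form a descent in adjacent positions. We require the following.
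\begin{itemize}
\item[(M1)] The blocks of each color increase from left to right.
\item[(M2)] Each upper entry has at least two lower entries to its right, and exceeds the nearest two. Each lower entry has at least two upper entries to its left, and is less than the nearest two.
\end{itemize}
The {\em word} of a marking lists its blocks from left to right. We write $U,L$ for single entries and $\hU,\hL$ for double blocks.

We say that $\pi$ has {\em code} $(P,V)$ if $\pi$ has a marking with word $P$, and $\pi^{-1}$ has a marking whose word is $V$ with the two colors interchanged.

\begin{lemma}\label{lem:code}
If $\pi$ has code $(P,V)$, then $V$ lists the blocks of $\pi$ in increasing order of value. Consequently $P$ and $V$ have the same subword of upper letters and the same subword of lower letters, and they determine $\pi$.
\end{lemma}

\begin{proof}
Consider any marking. An upper entry exceeds some lower entry to its right, and so by (M1) it exceeds all lower entries to its left. Hence an upper entry has at most one larger entry to its left, and a lower entry has at most one smaller entry to its right. Together with (M2), this gives two descriptions of the colors:
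\begin{itemize}
\item the upper entries are exactly those with at most one larger entry to their left;
\item the lower entries are exactly those with at most one smaller entry to their right.
\end{itemize}
Inversion exchanges these two descriptions. So the upper entries of $\pi^{-1}$ correspond to the lower entries of $\pi$. The double blocks are the inversions between entries of the same color, so they correspond as well. In particular, each block is an interval both in position and in value. The remaining claims follow from (M1).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $r\geq1$ and $y_1,\ldots,y_{r+1}\geq2$. For $i\in[r]$, let $c_i$ be a word with $y_i$ letters $L$ and $y_{i+1}$ letters $U$. Put
\begin{align*}
P&=\hU c_1\hL\ \hU c_2\hL\ \cdots\ \hU c_r\hL,\\
V&=L^{y_1}\ \hU\hL\ (UL)^{y_2}\ \hU\hL\ \cdots\ (UL)^{y_r}\ \hU\hL\ U^{y_{r+1}}.
\end{align*}
Then there is a permutation with code $(P,V)$, and it avoids $4321$ and $4231$.
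\end{lemma}

\begin{proof}
The two words have the same upper subword and the same lower subword. Define $\pi$ by placing the blocks of each color in increasing order, with positions ordered as in $P$ and values ordered as in $V$. Then (M1) holds for $\pi$ and for $\pi^{-1}$.

Let $\hU_i,\hL_i$ be the $i$-th double blocks of the two colors. Let $X_i$ and $Y_i$ be the sets of upper and lower entries coming from $c_i$. From left to right we see $\hU_i$, then $X_i\cup Y_i$, then $\hL_i$. In value we have
$$
Y_i<\hU_i<\hL_i<X_i.
$$
Recall that $|X_i|,|Y_i|\geq2$. For an entry of $\hU_i$, $X_i$, $Y_i$ or $\hL_i$, the two nearest entries named in (M2) lie respectively in
$$
Y_i,\qquad Y_i\cup\hL_i,\qquad \hU_i\cup X_i,\qquad X_i.
$$
This proves (M2) for $\pi$.

For $\pi^{-1}$, take the neighbors in order of value, and put $X_0=Y_{r+1}=\emptyset$. The next two upper entries above an entry of $Y_i$ lie in $X_{i-1}\cup\hU_i$, and those above an entry of $\hL_i$ lie in $X_i$. In both cases they are to the left of that entry. The next two lower entries below an entry of $\hU_i$ lie in $Y_i$, and those below an entry of $X_i$ lie in $\hL_i\cup Y_{i+1}$. In both cases they are to its right. This proves (M2) for $\pi^{-1}$.

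Contracting the double blocks gives a union of two increasing sequences, which avoids $321$. The pattern $4231$ has no two adjacent entries of the form $a+1,a$. So an occurrence of $4231$ would use four different blocks, which is impossible. An occurrence of $4321$ would have to consist of two double blocks forming an inversion. This is also impossible, since $\hU_1,\hL_1,\hU_2,\hL_2,\ldots$ increase both in position and in value.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\mathcal R$ be a regular language over $\{U,L,\hU,\hL\}$ in which the number of consecutive letters of the same color is bounded. Then the indicator function of the permutations having a marking with word in $\mathcal R$ is a local weight. It can be constructed from an automaton for $\mathcal R$.
\end{lemma}

\begin{proof}
In (M1) it is enough to compare successive blocks of the same color. So every comparison in the definition of a marking involves two entries at distance less than some computable $m$. A nondeterministic finite automaton reading the windows of length $m$ can guess the colors and blocks, make these comparisons, and test membership in $\mathcal R$. The transition matrices of an equivalent deterministic automaton give the required weight.
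\end{proof}

\section{Generating functions}\label{sec:gf}
We now prove the four theorems. Reversal and complementation preserve local weights, and the inverse of the reverse of $\pi$ is the complement of $\pi^{-1}$. So $\sigma$ may always be replaced by its reverse or its complement.

\subsection{Local weights over $\S_n(231)$ and $\S_n(321)$}
Call a finite system $y=y_0+t\,Q(t,\q,y)$ {\em proper} if $y_0$ is a vector over $\Q[\q]$ and $Q$ is a vector of polynomials over $\Q$. Such a system has a unique solution in $\Q[\q][[t]]$.

\begin{lemma}\label{lem:proper}
Let $F$ be a polynomial in $t$, $\q$ and the components of the solution of a proper system. Then $F$ is algebraic, and one can decide whether $F=0$.
\end{lemma}

\begin{proof}
At the solution, the Jacobian determinant $\Delta$ of $y-y_0-tQ$ is $1+O(t)$, and so it is nonzero. Add a new unknown $z$ and the equation $z\Delta=1$. Every solution of the enlarged system over the algebraic closure of $\Q(t,\q)$ is isolated, so there are finitely many solutions. Elimination therefore produces a nonzero polynomial $R(t,\q,x)$ with $R(t,\q,F)=0$.

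Suppose that $F\neq0$. Dividing $R$ by a power of $x$, we may assume that $R(t,\q,0)\neq0$. Since $F$ divides $R(t,\q,0)$ in $\Q[\q][[t]]$, the order of $F$ in $t$ is at most $\deg_tR$. So it suffices to compute finitely many coefficients of $F$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alg}}]
We may assume that $f$ and $g$ have the same order $m$ and that $\sigma$ is $231$ or $321$. The terms with $n<m$ form a polynomial. Two proper systems can be combined into one, so by Lemma~\ref{lem:proper} it suffices to find a proper system in each case.

{\em The case $\sigma=231$.} Let $\mu(\pi)$ be the product of the matrices of $f$ over the windows of $\pi$. Let $\nu(\pi)$ be the product of the matrices of $g$ over the windows of $\pi^{-1}$. An empty product is the identity. The {\em type} of $\pi\in\S_n$ consists of the patterns of the first and of the last $\min(n,m)$ entries of $\pi$ and of $\pi^{-1}$. There are finitely many types.

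Write $\oplus$ and $\ominus$ for the direct and skew sums. Each nonempty $231$-avoiding permutation can be written uniquely as $\pi=(1\ominus\alpha)\oplus\beta$, where $\alpha$ and $\beta$ are arbitrary $231$-avoiding permutations. Then $\pi^{-1}=(\alpha^{-1}\ominus1)\oplus\beta^{-1}$.

The types $\kappa',\kappa''$ of $\alpha,\beta$ determine the type of $\pi$. They also determine the patterns of those windows of $\pi$ and $\pi^{-1}$ that do not lie inside the part coming from $\alpha$ or the part coming from $\beta$. Hence
$$
\mu(\pi)=A\,\mu(\alpha)\,B\,\mu(\beta)\qquad\text{and}\qquad\nu(\pi)=\nu(\alpha)\,C\,\nu(\beta),
$$
where the matrices $A,B,C$ depend only on $(\kappa',\kappa'')$. Let $Z_\kappa$ be the sum of $t^{|\pi|}\mu(\pi)\otimes\nu(\pi)$ over the $231$-avoiding permutations of type $\kappa$. For the type of the empty permutation we have $Z_\kappa=I$. For every other type,
$$
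Z_\kappa=t\sum_{(\kappa',\kappa'')}(A\otimes I)\,Z_{\kappa'}\,(B\otimes C)\,Z_{\kappa''},
$$
where the sum is over the pairs that produce $\kappa$. This system is proper. Up to a polynomial, $F_{231}(f,g;t)$ is a linear combination of the entries of the $Z_\kappa$.

{\em The case $\sigma=321$.} Give the $i$-th step of the Motzkin path of $\pi$ the label $(p_i,v_i,\min(h_{i-1},m))$. By Lemma~\ref{lem:window}, any $m$ consecutive labels determine the corresponding windows of $\pi$ and $\pi^{-1}$. Consider the weighted automaton that stores the last $m-1$ labels together with a state for $f$ and a state for $g$. It gives matrices $M(p,v,h)$ and vectors $\lambda',\gamma'$ such that, for $n\geq m$,
$$
f(\pi)\,g(\pi^{-1})=\lambda'\prod_{i=1}^nM\big(p_i,v_i,\min(h_{i-1},m)\big)\,\gamma'.
$$

Let $Z_h$ be the sum of these matrix products, weighted by $t$ to the length, over the paths that start and end at height $h$ and never go below it. Then $Z_h=Z_m$ for all $h\geq m$. Put $h^+=\min(h+1,m)$. Splitting a path at its first return gives, for $0\leq h\leq m$,
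\begin{align*}
Z_h=I&+t\big(M(0,0,h)+\chi(h>0)\,M(1,1,h)\big)Z_h\\
&+t^2\,M(1,0,h)\,Z_{h^+}\,M(0,1,h^+)\,Z_h.
\end{align*}
This system is proper, and $F_{321}(f,g;t)-\lambda'Z_0\gamma'$ is a polynomial.
\end{proof}

\subsection{Run weights over $\S_n(\delta_{k+1})$}
We use the following standard facts about the RSK correspondence~\cite[Chap.~7]{EC2}. It maps $\S_n(\delta_{k+1})$ bijectively onto the pairs $(P,Q)$ of standard tableaux of the same shape with $n$ cells and at most $k$ rows. Under this map $\DES(\pi)=\DES(Q)$ and $\DES(\pi^{-1})=\DES(P)$. It also maps $[k]^n$ bijectively onto the pairs $(P,Q)$ of the same shape with $P$ semistandard over $[k]$ and $Q$ standard. Here $P$ has the same content as the word $w$, and $\DES(w)=\DES(Q)$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:run}}]
For a partition $\xi$, let $f_\xi$ be the sum of the values of $f$ on the descent sets of the standard tableaux of shape $\xi$. The two correspondences give
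$$
F_{\delta_{k+1}}(f,g;t)=\sum_{\ell(\xi)\leq k}t^{|\xi|}f_\xi\,g_\xi
\qquad\text{and}\qquad
\Phi_f(t;z)=\sum_{\ell(\xi)\leq k}t^{|\xi|}f_\xi\,s_\xi(z_1,\ldots,z_k).
$$
Now \eqref{eq:ct} follows from the orthogonality relation
$$
\frac1{k!}\CT\ s_\xi(z)\,s_\eta(z^{-1})\prod_{i\neq j}(1-z_i/z_j)=\chi(\xi=\eta),
$$
valid for partitions with at most $k$ parts.

The series $\Phi_f$ is rational by the transfer-matrix method, where a state records the last letter and a state for $f$. In the expression after $\CT$ in \eqref{eq:ct}, replace $t$ by $tz_1\cdots z_k$ and multiply by $(tz_1\cdots z_k)^k$. This gives a rational power series in $t,z_1,\ldots,z_k$ over $\Q(\q)$, whose diagonal is $t^k$ times the constant term. Diagonals of rational power series are D-finite by Lipshitz's theorem~\cite{Lip}. Hence $F_{\delta_{k+1}}(f,g;t^2)$ is D-finite, and so is $F_{\delta_{k+1}}(f,g;t)$.

For \eqref{eq:mna} we use Gessel's run theorem~\cite{Ges0,Zhu}. Suppose that each maximal weakly increasing factor of length $j$ has weight $w_j$, and define $a_j$ by
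$$
\Big(1+\sum_{j\geq1}w_ju^j\Big)^{-1}=\sum_{j\geq0}a_ju^j.
$$
The theorem states that the generating function of all words is $(\sum_ja_jt^jh_j(z))^{-1}$, where $h_j(z)$ is the complete symmetric polynomial. For maximal strictly decreasing factors, $h_j(z)$ is replaced by the elementary symmetric polynomial $e_j(z)$. In both of our cases $w_j=q^{\lfloor j/2\rfloor}$, so
$$
\sum_{j\geq0}a_ju^j=\frac{1-qu^2}{1+u}=q(1-u)+\frac{1-q}{1+u}.
$$
This gives \eqref{eq:mna}.
\end{proof}

\subsection{Consecutive patterns over $\S_n(\delta_k)$}
We will show that the series $H_r(t)$ of Section~\ref{sec:sign} have infinitely many different radii of convergence. The next lemma explains why this is enough.

\begin{lemma}\label{lem:ode}
Let $F=\sum_{r\geq0}F_r\,q^r\in\C[q,\q][[t]]$ be D-finite, where $F_r\in\C[\q][[t]]$.
\begin{itemize}
\item[(a)] Each $F_r$ is D-finite.
\item[(b)] The series obtained from $F$ by replacing $q$ with a polynomial in $\q$ is D-finite.
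\item[(c)] If $\q$ is empty and each $F_r$ has a positive radius of convergence, then these radii take only finitely many values.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal L=\sum_jq^j\mathcal L_j$ be a nonzero differential operator in $t$ that annihilates $F$, with each $\mathcal L_j$ free of $q$. Dividing by a power of $q$, we may assume that $\mathcal L_0\neq0$. Then
\begin{equation}\label{eq:L0}
\mathcal L_0F_r=-\sum_{j=1}^r\mathcal L_jF_{r-j}.
\end{equation}
Part (a) follows by induction on $r$. For (b), translate $q$ by the given polynomial and apply (a) with $r=0$.

For (c), let $Z$ be the finite set of zeros of the leading coefficient of $\mathcal L_0$. By \eqref{eq:L0} and induction, each $F_r$ can be continued analytically along every path that starts near $0$ and avoids $Z$. A power series with a finite radius of convergence has a singularity on its circle of convergence. So each finite radius is the modulus of an element of $Z$.
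\end{proof}

\begin{lemma}\label{lem:radius}
For $r\geq1$, the radius of convergence $\varrho_r$ of $H_r(t)$ satisfies
$$
\frac12<\varrho_r\leq2^{-(r-1)/r}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cancel} we must count tight pairs. The implied constants below depend only on $k$ and $r$.

We first prove the lower bound on $\varrho_r$. Fix $\s$ and put $s_0=s_{r+1}=0$. Condition \eqref{eq:tight} fixes the number of lower values below $u_{i-1,3}$, and hence fixes the place of $u_{i-1,3}$ in $V$. Cut $V$ at these $r$ places. For $0\leq i\leq r$, the $i$-th factor has prescribed numbers of letters: $s_i+O(1)$ letters $U$ and $s_{i+1}+O(1)$ letters $L$.

Since $s_1+\cdots+s_r=n/2+O(1)$, some $s_j$ is at least $n/(2r)-O(1)$. As $s_0=0$, there is an $i$ with
$$
s_{i+1}-s_i\geq\frac{n}{2r^2}-O(1).
$$
To this factor we apply Hoeffding's inequality
$$
\binom{a+b}{a}\leq2^{a+b}\exp\Big(-\frac{(a-b)^2}{2(a+b)}\Big),
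$$
and to the other factors we apply $\binom{a+b}a\leq2^{a+b}$. There are at most $n^r$ choices of $\s$. Therefore
$$
[t^n]H_r(t)\leq n^r\,2^n\exp\Big(-\frac{n}{8r^4}+O(1)\Big),
$$
and so $\varrho_r>1/2$.

For the upper bound on $\varrho_r$, take $s_1=\cdots=s_r=s$. We construct tight pairs by listing the values in increasing order. Begin with $l_{0,1},\ldots,l_{0,k},u_{0,1},u_{0,2}$, followed by the lower values of the first stretch. Then, for $i=1,\ldots,r$, list in turn
\begin{itemize}
\item $l_{i,1},\ldots,l_{i,k-2},\ u_{i-1,3},\ l_{i,k-1},\ l_{i,k},\ u_{i-1,4}$;
\item any shuffle of the $s$ upper values of the $i$-th stretch with the $s$ lower values of the $(i+1)$-st stretch (the latter are absent when $i=r$);
\item $u_{i,1},\ u_{i,2}$.
\end{itemize}
Finish with $u_{r,3},u_{r,4}$. In each stretch and in each gadget, all upper values are listed after all lower values, so the pair is admissible. It is tight by construction. This gives $\binom{2s}{s}^{r-1}$ tight pairs with $n=2rs+O(1)$. Letting $s\to\infty$, we obtain $\varrho_r\leq2^{-(r-1)/r}$.
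\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nonD}}]
Write $\mathsf a$ for an ascent and $\mathsf d$ for a descent. In a member of $\A$, the gadgets $\g^+$ correspond bijectively to the windows with descent word $\mathsf d^{k-2}\mathsf a\mathsf d^2$. The gadgets $\g^-$ correspond bijectively to the windows with descent word $\mathsf d^{k-2}\mathsf a\mathsf d\mathsf a\mathsf d^2$.

Suppose that $J_{k,m}$ is D-finite, where $k\geq4$ and $m\geq5k$. Make the following substitutions, one variable at a time:
\begin{itemize}
\item $q_\tau=0$ for $\tau\in\Pi$, and $q_{123}=z$;
\item $q_\tau=q$ for $\tau\notin\Pi$ with descent word $\mathsf d^{k-2}\mathsf a\mathsf d^2$;
\item $q_\tau=-q$ for $\tau\notin\Pi$ with descent word $\mathsf d^{k-2}\mathsf a\mathsf d\mathsf a\mathsf d^2$;
\item $q_\tau=1$ for all other $\tau$.
\end{itemize}
Then take the coefficient of $z^2$. By Lemma~\ref{lem:local}, the result is
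$$
\sum_{r\geq0}q^{r+1}H_r(t).
$$
This series is D-finite by Lemma~\ref{lem:ode}~(a) and~(b). The series $H_0$ is a polynomial. By Lemma~\ref{lem:radius}, the radii $\varrho_r$ are greater than $1/2$ and tend to $1/2$, so they take infinitely many values. This contradicts Lemma~\ref{lem:ode}~(c).

For $k=3$ the series $J_{k,m}$ is algebraic by Theorem~\ref{thm:alg}, and for $k\leq2$ it is rational. The result for increasing patterns follows by reversal.
\end{proof}

\subsection{Local weights of $\pi$ and $\pi^{-1}$ over $\S_n(\sigma)$}
Call a map $T$ from the positive integers to themselves a {\em Collatz map} if $T(j)/j$ is a periodic function of $j$. Conway~\cite{Con} proved that no algorithm decides, given a Collatz map $T$ and a positive integer $N$, whether some iterate of $T$ sends $N$ to $1$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:und}}]
By reversal, we may assume that $\sigma$ contains $4321$ or $4231$. For $N\geq1$, define the regular language
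$$
\mathcal V_N=L^{2N}\,\big(\hU\hL\,(UL)^+\big)^*\,\hU\hL\,U^2.
$$
We will choose a regular language $\mathcal P\subseteq(\hU\{U,L\}^*\hL)^+$ in which the number of consecutive letters of the same color is bounded. By Lemma~\ref{lem:reg}, there are local weights $f,g$ with values in $\{0,1\}$ such that $f(\pi)g(\pi^{-1})=1$ exactly when $\pi$ has a code $(P,V)$ with $P\in\mathcal P$ and $V\in\mathcal V_N$.

Write $P=\hU c_1\hL\cdots\hU c_r\hL$. By Lemma~\ref{lem:code}, $P$ and $V$ have the same upper and lower subwords. So there are integers
\begin{equation}\label{eq:y}
y_1=2N,\quad y_2,\ \ldots,\ y_r,\quad y_{r+1}=2
\end{equation}
such that $c_i$ has $y_i$ letters $L$ and $y_{i+1}$ letters $U$, and $V$ is the word in Lemma~\ref{lem:chain}. In both applications below, all the $y_i$ are at least $2$.

Conversely, take any $P\in\mathcal P$ whose numbers of letters have this form. By Lemmas~\ref{lem:code} and~\ref{lem:chain}, it comes from exactly one permutation. That permutation avoids $4321$ and $4231$, and hence avoids $\sigma$. Its length is
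$$
4r+\sum_{i=1}^r(y_i+y_{i+1}).
$$

(i) Take $N=1$ and
$$
\mathcal P=\big(\hU\,(UUL)^+\,\hL\big)^+\big(\hU\,(ULL)^+\,\hL\big)^+.
$$
The sequence \eqref{eq:y} first doubles several times and then halves several times. So it equals $2,4,\ldots,2^{j+1},\ldots,4,2$ for some $j\geq1$, and each $j$ occurs exactly once. Here $r=2j$, and the length of the permutation is $8j+12(2^j-1)$. This gives the stated series.

Its coefficients are not eventually zero, but they contain arbitrarily long strings of zeros. So they satisfy no linear recurrence with polynomial coefficients, and the series is not D-finite.

(ii) Let $T$ be a Collatz map, and let $p$ be a period of $T(j)/j$. We may assume that $N\geq2$. For $i\in[p]$, the number $d_i=T(i+p)-T(i)$ is a positive integer, and $T(i+ap)=T(i)+ad_i$ for all $a\geq0$. Put
$$
c(i+ap)=U^{2T(i)}L^{2i}\,\big(U^{2d_i}L^{2p}\big)^a.
$$
Then $c(j)$ has $2j$ letters $L$ and $2T(j)$ letters $U$. The language $\mathcal C=\{c(j):j\geq2\}$ is regular, and the number of consecutive equal letters in its words is bounded.

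Take $\mathcal P=(\hU\,\mathcal C\,\hL)^+$. A sequence \eqref{eq:y} then exists exactly when $T^r(N)=1$ and $T^i(N)\geq2$ for $0\leq i<r$, and in that case $y_{i+1}=2T^i(N)$. Hence $F_\sigma(f,g;t)$ is a single monomial if the orbit of $N$ reaches $1$, and it is zero otherwise. The weights $f$ and $g$ are computable from $T$ and $N$, so (ii) follows from Conway's theorem.
\end{proof}

Two cases are not decided by the results above. The first is that of the patterns of length between $4$ and $9$ that avoid $1234$, $4321$, $1324$ and $4231$. In length four, these are the symmetry classes of $1243$, $1342$, $1432$, $2143$ and $2413$. The second concerns short windows: $J_{k,2}$ is D-finite by Theorem~\ref{thm:run}, and we have not tried to optimize the bound $5k$ in Theorem~\ref{thm:nonD}.

\begin{problem}\label{PB:open}
Is there a pattern $\sigma$ of length at least four for which $F_\sigma(f,g;t)$ is D-finite for all local weights $f$ and $g$? What is the smallest $m$ for which $J_{4,m}$ is not D-finite?
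\end{problem}

\end{document}
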